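\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=1.3in,vmargin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\df}{\mathsf{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Mass-critical NLS on a star graph]{Ill-posedness of the mass-critical nonlinear Schr\"odinger equation on a compact star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

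\begin{document}

\begin{abstract}
We show that the defocusing quintic nonlinear Schr\"odinger equation on a compact star graph is ill-posed in the critical space $L^2$. A dense set of initial data admits uncountably many solutions in $C_tL^2_x\cap L^6_{t,x}$, all of which conserve mass and are limits of strong solutions. The proof constructs an infinite chain of unstable wave packets which interact through the mass they carry on each edge. As far as we know, this is the first compact one-dimensional domain on which well-posedness in $L^2$ has been decided for this equation.
\end{abstract}

\maketitle

\section{Introduction}
The quintic nonlinear Schr\"odinger equation (NLS) is mass-critical in one dimension. On the line, the defocusing equation is globally well-posed in $L^2$, with uniqueness in $C_tL^2_x\cap L^6_{t,x}$ \cite{CW89,Dod16}. On the circle the $L^6$ Strichartz estimate fails by a logarithm, and well-posedness in $L^2$ has been open since the work of Bourgain \cite{Bou93}; see \cite{CCT03,Kis14}. The same question arises on every compact metric graph, the standard model for a network of thin waveguides. We answer it in the negative on a star.

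Let $\Gamma$ consist of four edges $[0,\frac\pi2]$ joined at $x=0$. The domain $D(\Delta)$ of the Laplacian is the set of $u=(u_1,\dots,u_4)\in H^2(0,\frac\pi2)^4$ with
\[
u_1(0)=\dots=u_4(0),\qquad \sum_eu_e'(0)=0,\qquad u_1'(\tfrac\pi2)=u_2'(\tfrac\pi2)=u_3'(\tfrac\pi2)=u_4(\tfrac\pi2)=0 .
\]
Thus we have the Kirchhoff condition at the centre, three Neumann ends and one Dirichlet end. We consider
\begin{equation}\label{NLS}\tag{NLS}
\left\{\begin{aligned}
\ii\partial_tu+\Delta u&=|u|^4u,\\
u(0)&=u_0\in L^2(\Gamma).
\end{aligned}\right.
\end{equation}
Each $u_0\in D(\Delta)$ has a unique global solution with values in $D(\Delta)$, which we call a \emph{strong solution}. It conserves the mass $\int_\Gamma|u|^2$ and the energy $\int_\Gamma|u'|^2+\frac13|u|^6$. Our main result is the following.

\begin{theorem}\label{main}
There is a dense set of $u_0\in L^2(\Gamma)$ with the following property. For every $T\in(0,1]$, \eqref{NLS} has uncountably many solutions in
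\[
S:=C([0,1];L^2(\Gamma))\cap L^6([0,1]\times\Gamma)
\]
whose restrictions to $[0,T]$ are pairwise different. Each of them is a limit in $S$ of strong solutions, and so conserves mass.

In particular, for every $T>0$, the solution map defined on $D(\Delta)$ has no continuous extension with values in $C([0,T];L^2)$ to any non-empty open subset of $L^2(\Gamma)$.
\end{theorem}

\begin{remark}
A function $u\in S$ with $u(0)=u_0$ is called a solution if $\ii\frac{\dd}{\dd t}\langle u,\psi\rangle+\langle u,\Delta\psi\rangle=\langle|u|^4u,\psi\rangle$ in $\mathcal D'(0,1)$ for all $\psi\in D(\Delta)$. The nonlinearity is an ordinary function in $L^{6/5}$.
\end{remark}

\begin{remark}
We add three comments on the scope of Theorem \ref{main}.
\begin{enumerate}
\item By density, the mass of $u_0$ can be arbitrarily small.
\item Ill-posedness is not caused by poor dispersion. On each edge, a free wave on $\Gamma$ is the restriction of a free wave on $\R/6\pi\Z$, and it obeys the same Strichartz estimates.
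\item Odd reflection at the Dirichlet end gives non-uniqueness, for arbitrarily small data, on a tree with Kirchhoff conditions at all vertices. Our argument does not decide the problem on the circle; see Section \ref{sec:open}.
\end{enumerate}
\end{remark}

\subsection{Method of Proof}
A Gaussian packet of mass $\eta^2$, spread over $W$ frequencies in arithmetic progression, interacts with itself at the rate $\eta^4\log W$. The analogous effect on $\T^2$ was found by Faou, Germain and Hani \cite{FGH16}, and Herr and Kwak \cite{HK25} used it to disprove uniform continuity. On $\Gamma$, such a packet also has a polarisation $\phi$, which describes how its mass is shared by the three Neumann edges. The polarisation $(1,-1,0)/\sqrt2$ is a saddle point.

We superpose many identical packets, which we call a \emph{level}. The total mass $\eps_k$ of level $k$ and its instability rate $\la_k$ can be prescribed independently, and we take $\eps_k\to0$ and $\la_k\to\infty$. At widely separated frequencies, levels interact only through six functions of time, the second and fourth moments of the solution on the Neumann edges. The coupling thereby reduces to a Volterra equation, as it does for concentrated nonlinearities \cite{AT01,LR25}. We justify the reduction by multiphase geometric optics, in the spirit of \cite{CDS10}.

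Given the levels up to $K$, we tune the data so that all of them stay near the saddle. We then displace level $K$. It moves mass between the edges, which triggers level $K-1$, and so on. The delays are summable, so the effect survives as $K\to\infty$, while the displacement tends to zero in $L^2$. Cascades from infinite frequency were used to obtain non-uniqueness in \cite{Chr05,CP25}, and linear instability was used for this purpose in \cite{Vis18}.

\subsection{Previously Known Results}
On the circle, Bourgain \cite{Bou93} proved local well-posedness in $H^s$ for $s>0$. Xu, Yang and Zhang \cite{XYZ26} recently obtained global well-posedness in the same range, by means of a sharp $L^6$ estimate. At $s=0$, Kishimoto \cite{Kis14} showed that the solution map cannot be $C^5$. For the cubic equation on $\T^2$, which is also mass-critical, Herr and Kwak \cite{HK25} proved global well-posedness for $s>0$ and the failure of uniform continuity in $L^2$. These negative results exclude a contraction argument, but they are compatible with a unique and continuous flow.

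Non-uniqueness is known for generalised or singular solutions of the cubic equation on the circle \cite{Chr05,Pen26}. That equation is well-posed in $L^2$, so limits of its smooth solutions in $C_tL^2_x$ are determined by their data. For standing waves of the mass-critical equation on graphs, see \cite{AST17,Dov18}.

\subsection{Outline of the Paper}
Section \ref{sec:pre} sets up notation and three auxiliary results. Section \ref{sec:con} constructs strong solutions with finitely many levels. Section \ref{sec:non} analyses the cascade and proves Theorem \ref{main}. Section \ref{sec:open} lists open problems, and Appendix \ref{app} contains a lattice point count.

\section{Notation and Preliminaries}\label{sec:pre}

\subsection{Notation}
Fix $u_*\in D(\Delta)$ which does not vanish identically on either of the edges $1$ and $2$. Such functions are dense in $L^2(\Gamma)$. Constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $u_*$ unless we say otherwise. All times lie in $[0,1]$.

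We write $[f]_e=\frac2\pi\int_0^{\pi/2}f_e\,\dd x$, normalise $\|u\|_{L^2}^2=\sum_e[|u|^2]_e$, and put $M^*_e=[|u_*|^2]_e$. Products of vectors indexed by edges are taken componentwise.

\subsubsection*{Spectrum of the Laplacian}
Let $V=\{\phi\in\C^3:\phi_1+\phi_2+\phi_3=0\}$, and let $\Pi$ be the orthogonal projection of $\C^3$ onto $V$. The eigenvalues of $-\Delta$ are the numbers $\omega^2$, where $\omega>0$ is of one of two types. If $\omega$ is an odd integer, the eigenfunctions are $\sqrt2\sin(\omega x)\phi$ with $\phi\in V$, extended by zero to the fourth edge. Otherwise $3\tan^2(\omega\pi/2)=1$, that is $\omega\in\pm\frac13+2\Z$, and the eigenvalue is simple. Hence
\begin{equation}\label{gap}
\text{the eigenfrequencies are $\tfrac23$-separated and have distance at least $\tfrac13$ from $2\Z$.}
\end{equation}

\subsection{Preliminary Results}

\subsubsection*{A modified equation}
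For $h=(\alpha,\gamma)\in\R^2$, let
\[
F_h(u)=|u|^4u+6\alpha|u|^2u+3(2\alpha^2+\gamma)u .
\]
For a bounded, rotation invariant complex random variable $Y$, put $\mathrm c(Y)=(\E|Y|^2,\ \E|Y|^4-2(\E|Y|^2)^2)$. These cumulants add under independent sums, and expanding the polynomial gives
\begin{equation}\label{cumulant}
\E F_h(u+Y)=F_{h+\mathrm c(Y)}(u).
\end{equation}
We now let $h\in W^{1,1}([0,1];\R^3\times\R^3)$ depend on time and on the edge $e\le3$, with $h=0$ on the fourth edge. Set $\|h\|_*=\|h\|_{L^\infty}+\|\dot h\|_{L^1}$ and consider
\begin{equation}\label{mod}
\ii\partial_tu+\Delta u=F_h(u).
\end{equation}
The \emph{moments} of $(u,h)$ are $\mu=(M,P)$, where for $e\le3$
\[
M_e=[|u|^2]_e+\alpha_e,\qquad P_e=[|u|^4]_e+4\alpha_e[|u|^2]_e+2\alpha_e^2+\gamma_e .
\]
When comparing two solutions, we write $\df f=\tilde f-f$ for any quantity $f$.

\begin{lemma}\label{lem:mod}
Let $\|h\|_*\le1$ and $u(0)\in D(\Delta)$. Then \eqref{mod} has a unique solution in $L^\infty_tD(\Delta)\cap W^{1,\infty}_tL^2$, with norm bounded in terms of $\|u(0)\|_{H^2}$. If two such solutions are bounded by $A$ on $[0,t]\times\Gamma$, then
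\begin{equation}\label{H2}
\|u(t)\|_{H^2}\lesssim_A1+\|u(0)\|_{H^2},\qquad \|\df u(t)\|_{L^2}\lesssim_A\|\df u(0)\|_{L^2}+\int_0^t|\df h| .
\end{equation}
If also $\df u(0)=0$, then at time $t$, with $\Lambda=\Lambda(A)$,
\begin{equation}\label{Lip}
|\df M-\df\alpha|+|\df P-4M\df\alpha-2(\df\alpha)^2-\df\gamma|\le\Lambda\int_0^t|\df h| .
\end{equation}
\end{lemma}
\begin{proof}
Use Galerkin approximation. The mass is conserved, and the energy $E_h=\int|u'|^2+\frac13|u|^6+3\alpha|u|^4+3(2\alpha^2+\gamma)|u|^2$ satisfies $|\dot E_h|\lesssim|\dot h|(E_h+C)$. This bounds $u$ in $H^1\subset L^\infty$. Differentiating \eqref{mod} in time, as in \cite{Kat87}, gives $\frac{\dd}{\dd t}\|\partial_tu\|_{L^2}\lesssim_A\|\partial_tu\|_{L^2}+|\dot h|$, and the equation then bounds $\Delta u$. The difference estimate is Gronwall's inequality in $L^2$. Inserting it in the definition of $\mu$ gives \eqref{Lip}.
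\end{proof}

The solutions with datum $u_*$ and $\|h\|_*\le1$ have uniformly bounded moments. All moments with $|h|\le1$ satisfy $M_e,P_e\ge-3$. Hence there is $C_0=C_0(u_*)$ with the following property. If the primitive of $\mu$ is uniformly within $\theta\le1$ of the primitive of the moments of a solution with datum $u_*$, then
\begin{equation}\label{L1}
\int_I|\mu|\,\dd t\le\frac{C_0}2(|I|+\theta)\quad\text{for every interval }I\subset[0,1].
\end{equation}

\subsubsection*{The resonant operator}
For $g:\Z\to\C$, let
\[
\Q(g)_m=\sum g_{m_1}g_{m_2}g_{m_3}\bar g_{m_4}\bar g_{m_5},
\]
summed over $m_1^r+m_2^r+m_3^r=m^r+m_4^r+m_5^r$, $r=1,2$. We use the same letter for the associated five-linear operator. For an integer $W\ge2$, define
\[
\|g\|_\X=\sup_mW^{1/2}\langle m/W\rangle^3|g_m|,\qquad G_m=c_W\e^{-m^2/2W^2},\qquad \|G\|_{\ell^2}=1 .
\]
Then $\|g\|_{\ell^2}\lesssim\|g\|_\X$, $\|g\|_{\ell^1}\lesssim W^{1/2}\|g\|_\X$ and $\|G\|_\X\lesssim1$. The next result is proved in Appendix \ref{app}.

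\begin{proposition}\label{prop:Q}
There are numbers $L=L(W)$, comparable to $\log W$ and with $|L(W+1)-L(W)|\lesssim1$, such that
\[
\|\Q(g^1,\dots,g^5)\|_\X\lesssim L\prod_i\|g^i\|_\X,\qquad \|\Q(G)-LG\|_\X\lesssim1 .
\]
\end{proposition}

\subsubsection*{The polarisation equation}
For $\la>0$ and $P\in L^1([0,1];\R^3)$, consider
\begin{equation}\label{pol}
\ii\dot\phi=\Pi\big[(6\la a^2+3P)\phi\big],\qquad a_e:=|\phi_e|^2,
\end{equation}
on the unit sphere of $V$. Modulo a phase, this is an equation on a two-sphere,
\begin{equation}\label{bloch}
\dot z=\la\mathsf V_0(z)+\sum_{e\le3}P_e\mathsf V_e(z),
\end{equation}
with smooth vector fields. Put $a_*=(\frac12,\frac12,0)$ and $\mathsf D=\operatorname{diag}(1,-1)$, and let $\ell(\sigma)=M^*_1\sigma_1-M^*_2\sigma_2$ for $\sigma\in\R^3$.

\begin{lemma}\label{lem:saddle}
There are coordinates $z\in\R^2$, centred at $\phi=(1,-1,0)/\sqrt2$, in which
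\[
\mathsf V_0(z)=\mathsf Dz+O(|z|^2),\qquad \sum_eP_e\mathsf V_e(0)=\sqrt3(P_1-P_2)(1,-1).
\]
For each small $\delta>0$ there is $c_\delta>0$ such that every orbit of $\mathsf V_0$ with $z(-\infty)=0$ and $|z(0)|=\delta$ satisfies $|\ell(a(s)-a_*)|\ge2c_\delta$ for all $s\ge0$.
\end{lemma}
Here and below, $\R^2$ carries the maximum norm.
\begin{proof}
Write $\phi=p(1,-1,0)/\sqrt2+p'(1,1,-2)/\sqrt6$. Set $Z_1+\ii Z_2=2p\overline{p'}$ and $Z_3=|p|^2-|p'|^2$. With $w=6\la a^2+3P$ and $d=(w_1+w_2-2w_3)/3$, one computes
\[
\dot Z_1=dZ_2,\qquad \dot Z_2=-dZ_1+(w_1-w_2)Z_3/\sqrt3,\qquad a_1-a_2=Z_1/\sqrt3 .
\]
The first claim follows with $z=(Z_1+Z_2,Z_1-Z_2)$.

If $Z_1=r\sin\vartheta$ and $Z_3=-r\cos\vartheta$, then $a_e=\frac13(1+r\cos(\vartheta-\frac{2\pi e}3))$. The flow of $\mathsf V_0$ conserves
\[
\sum_ea_e^3=\frac19+\frac{r^2}6+\frac{r^3\cos3\vartheta}{36},
\]
which is strictly increasing in $r\in[0,1]$. So the set where it equals $\frac14$ consists of the three equilibria at which $a$ is a permutation of $a_*$, and of six simple arcs, each joining two different equilibria. The orbit runs monotonically along one arc, away from $a_*$. On the arc $\frac14=\sum a_e^3<\max a_e^2$, so one fixed component exceeds $\frac12$. Thus $a_1>\frac12>a_2$ along the whole arc, or $a_2>\frac12>a_1$. On the closed arc, $\ell(a-a_*)$ therefore vanishes only at the initial point.
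\end{proof}

\section{Construction of Strong Solutions}\label{sec:con}

\subsection{The Profile Equation}
We shall choose a small $\delta$ and then large integers $B$, $R$ and $k_0$, in this order. The symbol $o(1)$ refers to $k_0\to\infty$, uniformly in all indices. For $k\ge k_0$, put
\[
\eps_k=\e^{-2^k},\qquad \la_k=B^k .
\]
Level $k$ consists of $J=J_k$ standing packets of mass $\eta^2=\eps_k/J$. Given $J$, choose $W$ so that $\eta^4L/4=6\la_k+O(\eta^4)$. The common profile $g(t):\Z\to V$ of the packets, \emph{driven by} $\mu=(M,P)$, solves
\begin{equation}\label{profile}
\ii\dot g=\Pi\Big[\tfrac14\eta^4\Q(g)+3Pg-3\eta^2\big(M-\tfrac12\eta^2\|g\|_{\ell^2}^2\big)|g|^2g-\tfrac34\eta^4\big(2\|g\|_{\ell^2}^4-\|g\|_{\ell^4}^4\big)g\Big]
\end{equation}
with $g(0)=\phi^0G$, where $\phi^0\in V$ is a unit vector. The bracket, including the norms, is evaluated edge by edge. The same convention applies to
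\[
H_k(g):=\Big(\eps_k\|g\|_{\ell^2}^2,\ -\frac{\eps_k^2}{2J}\|g\|_{\ell^4}^4\Big)\in\R^3\times\R^3 .
\]

\begin{lemma}\label{lem:profile}
One can fix $J_k\ge\e^{\la_k^2}$ so that the following holds whenever $\|\mu\|_{L^1}\le C_0$. The solution $g$ exists on $[0,1]$, and if $\phi$ solves \eqref{pol} with $\la=\la_k$ and datum $\phi^0$, then
\begin{equation}\label{close}
\|g(t)-\phi(t)G\|_\X\le\e^{-\la_k^2},\qquad \|H_k(g)\|_*\le2^{-k}.
\end{equation}
For every $r$, we have $\|\langle m\rangle^rg\|_{\ell^1}\lesssim_{k,B,r}1$. If two such solutions have the same datum and $\df\mu=f+\dot\rho$, then
\begin{equation}\label{stab}
\|\df g(t)\|_\X\lesssim\int_0^t\e^{C_1\la_k(t-t')}|f(t')|\,\dd t'+\la_k\e^{C_1\la_k}\|\rho\|_{L^\infty},
\end{equation}
with an absolute constant $C_1$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:Q}, on a fixed ball of $\X$ the right-hand side of \eqref{profile} has Lipschitz constant at most $C_1\la_k+C|\mu(t)|$, and $\phi G$ solves \eqref{profile} with an error $O((1+|\mu|)/J)$. Gronwall's inequality gives existence and the first bound when $J$ is large. Moreover $\|\dot g\|_{L^1\X}\lesssim\la_k$, so $\|H_k(g)\|_*\lesssim\eps_k\la_k$. The weighted bounds follow from $\|\langle m\rangle^r\Q(g)\|_{\ell^1}\lesssim_r\|g\|_{\ell^1}^4\|\langle m\rangle^rg\|_{\ell^1}$.

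Finally, \eqref{profile} is affine in $\mu$, with coefficients of total variation $O(\la_k)$. Integrating the term with $\dot\rho$ by parts and applying Gronwall's inequality gives \eqref{stab}.
\end{proof}

\subsection{Resonances}
For a large even integer $N$, define the odd integers
\[
D_j=N^{3^j}+1\quad(1\le j\le J),\qquad q=N^{100\cdot3^J}+1,\qquad \omega_{j,m}=q(D_j+2m).
\]
The wave with profile $g$ is
\begin{equation}\label{wave}
v(t,x)=\eta\sum_{j=1}^J\sum_{|m|\le N}g_m(t)\,\sqrt2\sin(\omega_{j,m}x)\,\e^{-\ii\omega_{j,m}^2t}.
\end{equation}
Its frequencies lie between $q$ and $2q^{1.01}$. On each edge, $v$ is a sum of $2J$ travelling packets, labelled $(j,\varsigma)$ with $\varsigma=\pm1$.

Expand $v^p\bar v^{p'}$, where $p,p'\le3$, into monomials. The $i$-th factor of a monomial has labels $(j_i,\varsigma_i,m_i)$ and a sign $s_i$, equal to $-1$ for conjugated factors. The monomial oscillates like $\e^{\ii(q\kappa x-q^2\nu t)}$, where
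\[
\kappa=\sum_is_i\varsigma_i(D_{j_i}+2m_i),\qquad \nu=\sum_is_i(D_{j_i}+2m_i)^2 .
\]
The \emph{charge}, \emph{momentum} and \emph{energy} of a packet are the sums of $s_i$, $s_im_i$ and $s_im_i^2$ over the factors belonging to it. We call the packet \emph{neutral} if all three vanish. We call it \emph{resonant} if its charge is $1$ and its energy is the square of its momentum.

\begin{lemma}\label{lem:res}
Let $N$ be large. A monomial has $\kappa=\nu=0$ if and only if all packets are neutral. A monomial of odd degree has $\nu=\kappa^2$ if and only if one packet is resonant and all others are neutral.
\end{lemma}
\begin{proof}
Sufficiency is immediate. For necessity, let $c_{j\pm}$ and $p_{j\pm}$ be the charges and momenta. Put $\kappa_j=c_{j+}-c_{j-}$ and $\mathsf p=\sum_j(p_{j+}-p_{j-})$, so that $\kappa=\sum\kappa_jD_j+2\mathsf p$. The number $\nu-\kappa^2$ is a quadratic polynomial in the $D_j$ with integer coefficients $O(N^2)$, and the sizes of its monomials differ by factors $\gtrsim N^3$. So all coefficients vanish:
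\[
\kappa_j\kappa_{j'}=0\ \ (j\ne j'),\qquad \kappa_j^2=c_{j+}+c_{j-},\qquad \kappa_j\mathsf p=p_{j+}+p_{j-},\qquad \mathsf p^2=\sum_is_im_i^2 .
\]
In particular $|\kappa_j|\le1$. If $\kappa=0$, all charges vanish and $\mathsf p=0$. In odd degree exactly one $\kappa_l$ is non-zero, and after reversing all directions we may assume that $\kappa_l=1$. Then $c_{l+}=1$ and all other charges vanish.

In both cases $\sum_j(p_{j+}+p_{j-})=\mathsf p$, that is $\sum_jp_{j-}=0$. Suppose that $\kappa_j=0$ and $p_{j+}=-p_{j-}\ne0$ for some $j$. These two packets contain at least four factors. Then no other index has this property, and in odd degree the packet $(l,-)$ is empty. This contradicts $\sum_jp_{j-}=0$. Hence all packets of charge zero have momentum zero.

A packet with at most two factors is now neutral or resonant. At most one packet has more than two factors, and the last identity in the display gives the required value of its energy.
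\end{proof}

Lemma \ref{lem:res} says that the packets behave like $2J$ independent copies of
\[
\Xi=2^{-1/2}\eta\sum_mg_m\e^{\ii(\theta_0+m\theta_1+m^2\theta_2)},\qquad (\theta_0,\theta_1,\theta_2)\text{ uniform on }\T^3 .
\]
Let $Y$ be the sum of these copies. On each edge, $\E|\Xi|^2=\frac12\eta^2\|g\|_{\ell^2}^2$ and $\E|\Xi|^4=\frac14\eta^4(2\|g\|_{\ell^2}^4-\|g\|_{\ell^4}^4)$. Therefore $\mathrm c(Y)=H_k(g)$.

\subsection{Adding a Level}
Call $h$ \emph{$k$-admissible} if $\|h\|_*\le2^{-k}$. Suppose that $N_{k_0},\dots,N_k$ have been chosen, and let $\Phi=(\phi^0_{k_0},\dots,\phi^0_k)$ be unit vectors in $V$. We denote by $u^k[h]$ the solution of \eqref{mod} with datum
\[
u_*+v_{k_0}(0)+\dots+v_k(0),
\]
where $v_l(0)$ is given by \eqref{wave} with profile $\phi^0_lG$ and the parameters of level $l$. In particular $u^{k_0-1}[h]$ has datum $u_*$, and it satisfies \eqref{Lip} with a constant $\Lambda_{k_0-1}\lesssim1$.

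\begin{proposition}\label{prop:add}
There are $N_k$ and $\Lambda_k\ge\max(\la_k,2\Lambda_{k-1})$, $k\ge k_0$, such that the solutions $u^k$ with $k$-admissible $h$ satisfy \eqref{Lip} with $\Lambda=\Lambda_k$, and the following holds with $\rho_k=\exp(-\Lambda_k^4)$.

For every $\Phi$ and every $k$-admissible $h$ there is a profile $g$, continuous in $(\Phi,h)$ for the uniform norms, such that $h'=h+H_k(g)$ is $(k-1)$-admissible and $g$ is driven by the moments $\mu'$ of $(u^{k-1}[h'],h')$. Moreover:
\begin{enumerate}
\item[(i)] The moments $\mu$ of $(u^k[h],h)$ satisfy $|\int_0^t(\mu-\mu')|\le\rho_k$ for all $t$.
\item[(ii)] $u^k[h]-u^{k-1}[h']$ is $O(\eps_k^{1/2})$ in $L^\infty_tL^2_x$ and $O(\eps_k^{1/7})$ in $L^6_{t,x}$.
\item[(iii)] For any two choices of $(\Phi,h)$, we have $\|\df u^k(t)\|_{L^2}\ge\eps_k^{1/2}\|\df g(t)\|_{\ell^2(\Z;V)}-\rho_k$.
\end{enumerate}
\end{proposition}

The essential point is that $\Lambda_k$ is fixed before $N_k$.

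\begin{proof}
We argue by induction on $k$. By (i) at the lower levels and \eqref{L1}, the moments of $u^{k-1}$ have $L^1$ norm at most $C_0$, so Lemma \ref{lem:profile} applies to them.

\emph{Step 1: the Volterra equation.} For $\|H\|_*\le2^{-k}$, let $g$ be driven by the moments of $(u^{k-1}[h+H],h+H)$, and set $\mathcal MH=H_k(g)$. By \eqref{close}, $\mathcal M$ preserves this ball. Its range consists of uniformly Lipschitz functions, since $u^{k-1}$ is uniformly bounded. By \eqref{Lip} and \eqref{stab}, $|\df(\mathcal MH)(t)|\le C_k\int_0^t|\df H|$. So the Picard iterates converge to a fixed point, uniformly in $t$, $\Phi$ and $h$. This gives $g$, $h'$ and their continuity.

Write $b=u^{k-1}[h']$ and $U=b+v$. In Steps 2 and 3, implied constants may depend on everything except $N$, $\Phi$ and $h$. By the rapid decay of $g$, imposing or removing the restriction $|m|\le N$ costs $O(q^{-1})$, and we do so without comment.

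\emph{Step 2: the residual.} Let $\mathcal R=F_h(U)-(\ii\partial_t+\Delta)U$. We claim that
\begin{equation}\label{residual}
\sup_t\Big\|\int_0^t\e^{-\ii t'\Delta}\mathcal R(t')\,\dd t'\Big\|_{L^2}\lesssim q^{-3/4}.
\end{equation}
Expand $\mathcal R=\sum c_{\kappa\nu}(t,x)\e^{\ii(q\kappa x-q^2\nu t)}$. By Lemmas \ref{lem:mod} and \ref{lem:profile}, the norms of the $c_{\kappa\nu}$ in $L^\infty_tH^1_x\cap W^{1,1}_tL^2_x$, taken edge by edge, have a bounded sum. Decompose each term in eigenfunctions. The eigenfrequencies with $|\omega^2-q^2\nu|\ge q/2$ contribute $O(q^{-1})$ after an integration by parts in time. The remaining ones number $O(q^{1/2})$ if $\nu=0$, and $O(1)$ otherwise. For these we distinguish four cases.

If $\nu\ne\kappa^2$, we integrate by parts in $x$ and gain $|\omega-q|\kappa||^{-1}$. This is $O(q^{-1})$ if $\nu=0$, and $O(q^{-0.99})$ otherwise. The contribution in $L^2$ is $O(q^{-3/4})$.

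If $\nu=\kappa^2\ne0$ and $\kappa$ is even, no eigenfrequency remains, by \eqref{gap}.

If $\nu=\kappa=0$, then Lemma \ref{lem:res} and \eqref{cumulant} give $c_{00}=\E F_h(b+Y)-F_{h'}(b)=0$.

If $\nu=\kappa^2$ and $\kappa$ is odd, only $\omega=q|\kappa|$ remains. The monomials in question have odd degree. By Lemma \ref{lem:res}, their sum in $F_h(U)$ is
\[
\sum_{j,m}d_m(t,x)\sqrt2\sin(\omega_{j,m}x)\e^{-\ii\omega_{j,m}^2t},
\]
where $2^{-1/2}d_m$ is the coefficient of $\e^{\ii(\theta_0+m\theta_1+m^2\theta_2)}$ in $F_{h''}(b+\Xi)$, and $h''=h'-\mathrm c(\Xi)$. The component of a summand in the eigenspace of $\omega_{j,m}$ is $\Pi[d_m]+O(q^{-1}\|d_m\|_{H^1})$. The part of $F_{h''}(b+\Xi)$ proportional to $\e^{\ii\theta_0}$, averaged over the edge, equals
\[
|\Xi|^4\Xi+6M''|\Xi|^2\Xi+3P''\Xi .
\]
Here $M''=M'-\E|\Xi|^2$ and $P''=P'-4M''\E|\Xi|^2-\E|\Xi|^4$ are the moments of $(b,h'')$. Taking the coefficient,
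\[
\eta^{-1}[d_m]=\tfrac14\eta^4\Q(g)_m+3\eta^2M''(2\|g\|_{\ell^2}^2-|g_m|^2)g_m+3P''g_m .
\]
This is the bracket in \eqref{profile}. So $\Pi[d_m]=\ii\eta\dot g_m$, which cancels the contribution of $(\ii\partial_t+\Delta)v$. This proves \eqref{residual}.

\emph{Step 3: the error.} The function $U$ is bounded independently of $N$. Let $w=u^k[h]-U$, so that $w(0)=0$. As long as $\|w\|_{L^\infty}\le1$, Duhamel's formula, \eqref{residual} and Gronwall's inequality give $\|w\|_{L^2}\lesssim q^{-3/4}$, while \eqref{H2} gives $\|w\|_{H^2}\lesssim q^{2.02}$. Hence
\[
\|w\|_{L^\infty}\lesssim\|w\|_{L^2}^{3/4}\|w\|_{H^2}^{1/4}\lesssim q^{-1/20}.
\]
By continuity, this holds on $[0,1]$ for large $N$. Thus $u^k[h]$ has an $L^\infty$ bound independent of $N$. We use that bound to fix $\Lambda_k$.

\emph{Step 4: choice of $N_k$.} Expand $|U|^2$, $|U|^4$ and $|v|^6$ into monomials, and integrate over an edge and over $[0,t]$. As $N\to\infty$, the terms with $(\kappa,\nu)\ne0$ tend to zero uniformly, by an integration by parts in $x$ or $t$. This remains true after multiplication by $\alpha(t)$. By Lemma \ref{lem:res}, the other terms give $\E|b+Y|^2$, $\E|b+Y|^4$ and $\E|Y|^6$. The first two yield (i), because $\mathrm c(Y)=h'-h$. For (ii), we use $\|v\|_{L^2}\lesssim\eps_k^{1/2}$ and
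\[
\E|Y|^6\lesssim\eps_k^3+J\,\E|\Xi|^6\lesssim\eps_k^3+J\eta^6L\lesssim\eps_k\la_k .
\]
Finally, $b$ is bounded in $D(\Delta)$, so its projection onto the frequencies $\omega\ge q$ tends to zero. Projecting $\df u^k$ onto these frequencies gives (iii).
\end{proof}

\section{Non-uniqueness in the Critical Space}\label{sec:non}

Fix $K>k_0$ and $\Phi=(\phi^0_{k_0},\dots,\phi^0_K)$. Starting from $h^K=0$, Proposition \ref{prop:add} successively produces profiles $g_k$ and functions $h^{k-1}=h^k+H_k(g_k)$ for $k=K,\dots,k_0$. Write $u^k=u^k[h^k]$, with moments $\mu^k=(M^k,P^k)$. Then $u^K$ is a strong solution of \eqref{NLS}.

Let $\phi_k$, $a_k$ and $z_k$ be the corresponding solutions of \eqref{pol} and \eqref{bloch}, with $\la=\la_k$ and $P=P^{k-1}$. By Proposition \ref{prop:add}(i) and \eqref{L1},
\begin{equation}\label{smallP}
\int_I|P^{k-1}|\,\dd t=o(1)\qquad\text{whenever }|I|\le1/\la_k .
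\end{equation}

\subsection{A Reference Solution}

\begin{lemma}\label{lem:ref}
There is $\Phi$ such that $z_k(t)=o(1)$ for all $t\in[0,1]$ and $k_0\le k\le K$.
\end{lemma}
\begin{proof}
Modify the vector fields outside a small neighbourhood of $0$ in $\R^2$, so that $\mathsf V_0(z)-\mathsf Dz$ has Lipschitz constant at most $\frac14$ and the other $\mathsf V_e$ are bounded and Lipschitz. Write the modified equation as $\dot z=\la_k\mathsf Dz+(r_1,r_2)$. With the boundary conditions $z_1(1)=z_2(0)=0$ on the two coordinates, it becomes
\[
z(t)=\Big(-\int_t^1\e^{\la_k(t-t')}r_1\,\dd t',\ \int_0^t\e^{-\la_k(t-t')}r_2\,\dd t'\Big).
\]
For $P$ satisfying \eqref{smallP}, this is a contraction in the uniform norm. Its solution is $o(1)$, and so it solves \eqref{bloch}. Its initial value $(\zeta_k(P),0)$ depends continuously on $P\in L^1$.

For $\xi\in[-\delta,\delta]^{K-k_0+1}$, choose $\phi^0_k$ continuously with coordinates $(\xi_k,0)$. The map $\xi\mapsto(\zeta_k(P^{k-1}))_k$ is continuous and preserves the cube. Brouwer's theorem gives a fixed point, which defines $\Phi$.
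\end{proof}

From now on $\Phi$ is as in Lemma \ref{lem:ref}. Let $\tilde\Phi$ differ from $\Phi$ only in the last entry. We choose that entry so that $\tilde z_K(0)$ lies on the unstable manifold of $\mathsf V_0$ at $0$ and $|\df z_K(0)|=\delta$. The mass displaced by the levels $k\ge j$ is
\[
\sigma_j(t):=\sum_{k=j}^K\eps_k\,\df a_k(t)\in\R^3,\qquad |\sigma_j|\lesssim\eps_j .
\]

\subsection{Response of the Lower Levels}
Fix $k_0\le j<K$ and write $\la=\la_j$. We call a quantity \emph{negligible}, and denote it by $\mathcal N$, if it is uniformly $O(\e^{C\la-\la^2})$. Assume that $B\ge20\max(1,C_1)$, and put
\[
\I f(t)=\int_0^t\e^{\la(t-t')/20}|f(t')|\,\dd t' .
\]
The next lemma shows that the lower levels cannot screen level $j$ from $\sigma_j$.

\begin{lemma}\label{lem:resp}
On $[0,1/k_0]$ we have $\df P^{j-1}=4M^*\sigma_j+f+\dot\rho$, where $\rho$ is negligible and
\[
|f|\le o(1)\big(|\sigma_j|+\la\I\sigma_j\big)+\mathcal N .
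\]
\end{lemma}
\begin{proof}
Let $i$ be the largest index with $\Lambda_i\le\la^{1/2}$. Then $k_0-1\le i<j$, and $\sum_{k>i}\rho_k$ is negligible. By Proposition \ref{prop:add}(i), for $i\le k<j$ the function $\df\mu^k-\df\mu^i$ is the derivative of a negligible function. So it suffices to estimate $\df P^i$.

By \eqref{close} and $J_k\ge\e^{\la_k^2}$, we have $\df h^{j-1}=(\sigma_j,0)+\mathcal N$. Also $\df h^i=\df h^{j-1}+\sum_{i<k<j}\df H_k(g_k)$, and $C_1\la_k\le\la/20$ in this sum. Since $\sum\eps_k=o(1)$, \eqref{stab} gives
\begin{equation}\label{dh}
|\df h^i-(\sigma_j,0)|\le o(1)\,\I(\df\mu^i)+\mathcal N .
\end{equation}
By Proposition \ref{prop:add}(ii) and Lemma \ref{lem:mod}, $M^i=M^*+o(1)$ on $[0,1/k_0]$. Hence \eqref{Lip} gives $|\df\mu^i|\lesssim|\df h^i|+\la^{1/2}\int_0^t|\df h^i|$. We apply $\I$ to both inequalities, using $\I(\int_0^\cdot|f|)\le20\la^{-1}\I f$ and $\I\I f\le\I f$. This yields
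\[
\I(\df\mu^i)\lesssim\I(\df h^i)\lesssim\I\sigma_j+\mathcal N .
\]
Inserting this and \eqref{dh} in \eqref{Lip}, we find $|\df P^i-4M^*\sigma_j|\le o(1)|\sigma_j|+C\la^{1/2}\I\sigma_j+\mathcal N$.
\end{proof}

\subsection{The Inverse Cascade}
Put $T_j=4\sum_{k\ge j}(2/B)^k$.

\begin{proposition}\label{prop:cascade}
For $k_0\le j\le K$ there is $\tau_j\in[0,T_j]$ such that $|\df z_j(\tau_j)|=\delta$ and
\begin{enumerate}
\item[(a)] $\int_0^{\tau_j}\e^{\la_j(\tau_j-t)/10}|\sigma_j(t)|\,\dd t\le\eps_j/\la_j$;
\item[(b)] $|\ell(\sigma_j(t))|\ge c_\delta\eps_j$ for $\tau_j\le t\le\tau_j+BR/\la_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
All times below are smaller than $1/k_0$. For $j=K$ take $\tau_K=0$. Then (a) is trivial, and (b) follows from \eqref{smallP} and Lemmas \ref{lem:saddle} and \ref{lem:ref}.

Assume the statement for $j+1$. Write $\la=\la_j$, and rescale by
\[
s=\la(t-\tau_{j+1}),\qquad y=\frac{\la}{\eps_{j+1}}\df z_j,\qquad f=\frac{\sigma_{j+1}}{\eps_{j+1}},\qquad y^*(s)=\sup_{s'\le s}\e^{(s-s')/10}|y(s')| .
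\]
We extend $y$ and $f$ by zero to $t<0$, noting that $y=0$ at $t=0$. The induction hypothesis reads
\begin{equation}\label{hyp}
|f|\lesssim1,\qquad \int_{-\infty}^0\e^{-Bs/10}|f|\,\dd s\le\frac1B,\qquad |\ell(f)|\ge c_\delta\ \text{ on }[0,R].
\end{equation}
Subtract the two copies of \eqref{bloch}. As long as $|\df z_j|\le\delta$, Lemmas \ref{lem:saddle}, \ref{lem:ref} and \ref{lem:resp}, together with $|\sigma_j-\sigma_{j+1}|\lesssim\eps_j|\df z_j|$, give
\begin{equation}\label{ODE}
y'=\mathsf Dy+4\sqrt3\,\ell(f)(1,-1)+\mathcal E,
\end{equation}
\[
|\mathcal E|\le\big(C|\df z_j|+\pi(s)\big)y^*+o(1)\Big(|f|+\int_{-\infty}^s\e^{(s-s')/20}|f|\,\dd s'\Big).
\]
Here $\pi\ge0$, and $\int_s^{s+1}\pi=o(1)$ by \eqref{smallP}. We have omitted the negligible terms and the terms $\dot\rho_e\mathsf V_e(z_j)$. The latter are integrated by parts in Duhamel's formula. Since $z_j$ has total variation $O(\la)$, all omitted terms change the estimates below by negligible amounts.

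\emph{Before the trigger.} Let $\Omega=\sup_{s\le0}\e^{-2s}|y(s)|$. Duhamel's formula and \eqref{hyp} give $\Omega\le(C\delta+o(1))\Omega+C/B$. For small $\delta$, it follows that $\Omega\lesssim1/B$, and in particular $|\df z_j|$ stays below $\delta$. We fix $B$ so that $\Omega\le\min(1,c_\delta)$.

\emph{The trigger.} On $[0,R]$ we have $y=O_R(1)$. Hence $\df z_j=o(1)$ and $\int_0^R|\mathcal E|=o(1)$. The continuous function $\ell(f)$ has a fixed sign there, say positive. The coordinates of $y$ then satisfy $|y_2|\lesssim1$ and
\[
\e^{-s}y_1(s)=y_1(0)+4\sqrt3\int_0^s\e^{-s'}\ell(f)\,\dd s'+o(1).
\]
Up to $o(1)$, the right-hand side increases with $s$, and $y_1(s)\ge5c_\delta\e^s-C$. Thus $y^*(R)\le\max(y_1(R),C\e^{R/10})+o(1)$. We fix $R$ so large that, for $n=R$,
\begin{equation}\label{cone}
y^*(n)\le2|y_1(n)|,\qquad \e^{n/10}\le\delta|y_1(n)| .
\end{equation}

\emph{Growth.} Suppose that \eqref{cone} holds at an integer $n\ge R$. On $[n,n+1]$, all terms in \eqref{ODE} which contain $f$ are $O(\e^{n/10})$. So, as long as $|\df z_j|\le\delta$,
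\[
y(s)=\e^{(s-n)\mathsf D}y(n)+O(\delta)|y_1(n)| .
\]
For small $\delta$ this gives $|y_1(n+1)|\ge2|y_1(n)|$ and $y^*(n+1)\le3|y_1(n)|$, so \eqref{cone} persists. Therefore $|\df z_j|$ reaches $\delta$ at a first time $s_*$. Since $\eps_{j+1}=\exp(-2^{j+1})$,
\[
2^j\lesssim s_*\le R+1+\log_2(\la/\eps_{j+1})\le4\cdot2^j,
\]
and
\begin{equation}\label{back}
|\df z_j|\lesssim\delta\,\e^{-(s_*-s)/2}\qquad\text{for }R\le s\le s_* .
\end{equation}
Set $\tau_j=\tau_{j+1}+s_*/\la\le T_j$.

\emph{Proof of} (a). By \eqref{hyp}, the contribution of $\sigma_{j+1}$ to the integral is $O(\eps_{j+1}\e^{s_*/10}/\la)=O(\eps_j^{8/5}/\la)$. The contribution of $\eps_j\df a_j$ from $s\le R$ is smaller still, because $|y|\lesssim_R\e^{2s}$ there. By \eqref{back}, its contribution from $s\ge R$ is $O(\delta\eps_j/\la)$. The sum is at most $\eps_j/\la$.

\emph{Proof of} (b). Consider the curves $s\mapsto\tilde z_j(\tau_j+s/\la)$ along any sequence with $k_0\to\infty$. By \eqref{smallP}, a subsequence converges locally uniformly to an orbit of $\mathsf V_0$. By \eqref{back} and Lemma \ref{lem:ref}, this orbit has $z(-\infty)=0$ and $|z(0)|=\delta$. Since $\sigma_j=\eps_j(\tilde a_j-a_*+o(1))$, Lemma \ref{lem:saddle} gives (b) for large $k_0$, uniformly in $j$ and $K$.
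\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The strong solutions $u^K$, for all $K$ and all $\Phi$, form a precompact subset of $S$. Indeed, by Proposition \ref{prop:add}(ii), $u^K$ is within $O(\sum_{l>k}\eps_l^{1/7})$ of $u^k$ for $k\le K$. For fixed $k$, the functions $u^k$ are precompact in $C([0,1]\times\Gamma)$, by Lemma \ref{lem:mod} and the Arzel\`a--Ascoli theorem. Convergence in $S$ implies convergence of $|u|^4u$ in $L^{6/5}$. So every limit is a solution, and it conserves mass.

Pass to a subsequence of $K\to\infty$ along which the reference solutions $u^K$ converge to some $u$, and put $u_0=u(0)$. Then $\|u_0-u_*\|_{L^2}\lesssim\eps_{k_0}^{1/2}$. As $u_*$ and $k_0$ vary, these data form a dense set.

Given $T$, choose $k$ large with $T_k\le T$. By Proposition \ref{prop:cascade}, \eqref{close} and Proposition \ref{prop:add}(ii)--(iii), for all $K>k$,
\[
\|\df u^K(\tau_k)\|_{L^2}\ge c\,\delta\eps_k^{1/2}-\rho_k-C\sum_{l>k}\eps_l^{1/2}\ge\tfrac12c\,\delta\eps_k^{1/2}=:d_k,
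\]
where $c>0$ is absolute. Let $0<d<d_k$. Move the last entry of $\tilde\Phi$ continuously to that of $\Phi$. By the intermediate value theorem, we obtain a strong solution $u^{K,d}$ with
\[
\|u^{K,d}-u^K\|_{C([0,T];L^2)}=d,\qquad \|u^{K,d}(0)-u^K(0)\|_{L^2}\le2\eps_K^{1/2}.
\]
A further subsequence converges in $S$ to a solution with datum $u_0$, at distance exactly $d$ from $u$ in $C([0,T];L^2)$. Different values of $d$ give different restrictions to $[0,T]$. The same sequences show that the solution map has no extension which is continuous at $u_0$.
\end{proof}

\section{Open Problems}\label{sec:open}
\begin{itemize}
\item Well-posedness in $L^2$ remains open on the circle. There the quadratic mean field of a packet is its total mass, which is conserved. The coupling between levels that we use is therefore absent.
\item The Dirichlet end enters only through \eqref{gap}. On the equilateral star with three Neumann edges, the even integers are eigenfrequencies, and counter-propagating packets excite them. Does Theorem \ref{main} hold there, or on graphs with incommensurable edge lengths?
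\item We have no useful bound on the frequencies $N_k$. It would be interesting to know how much logarithmic regularity beyond $L^2$ restores uniqueness.
\end{itemize}

\appendix
\section{Proof of Proposition \ref{prop:Q}}\label{app}

For fixed $m$, the tuples in the sum defining $\Q$ correspond bijectively to the integer solutions of $ab=cd$, through
\[
x=m-c,\qquad (m_1,\dots,m_5)=(x+a,\ x+b,\ x+c+d,\ x+a+b,\ x+d).
\]
Every non-zero solution has the form $(a,c)=y_1v$, $(d,b)=y_2v$, with $v\in\Z^2$ primitive and $y\in\Z^2\setminus\{0\}$. The representation is unique once we keep one vector from each pair $\pm v$, as we do in all sums below.

\begin{proof}[Proof of Proposition \ref{prop:Q}]
For the first bound, we may assume by symmetry that $|m_3|\ge|m_1|,|m_2|$. Then $|m|\le\sqrt3|m_3|$, so the weight of $m_3$ controls that of $m$. We count the tuples with $|m_1|,|m_2|,|m_4|,|m_5|\le A$. For these, $x,a,b,d=O(A)$, so $(a,c)$ lies in a square of side $O(A)$. There are $O(A^2)$ tuples with $(d,b)=0$. Otherwise $|v|\lesssim A$, and each of $y_1$, $y_2$ takes $O(A/|v|)$ values. The total is $O(A^2\log A)$, uniformly in $m$. Taking $A=2^iW$ and summing against the weights $2^{-3i}$ gives $O(W^2\log W)$, as required.

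For the second bound, the quadratic relation gives $G_{m_1}G_{m_2}G_{m_3}=G_mG_{m_4}G_{m_5}$. Let $\Psi(\xi)=c_W^4\e^{-|\xi|^2/W^2}$ on $\R^2$, so that $\int\Psi=1+O(W^{-1})$. With $\mathbf m=(m,m)$,
\[
\Q(G)_m=G_m\Big(\Psi(\mathbf m)+\sum_v\sum_{y\ne0}\Psi(\mathbf m+A_vy)\Big),\qquad A_v=\begin{pmatrix}v_1-v_2&v_2\\-v_2&v_1\end{pmatrix}.
\]
Here $\det A_v=v_1^2-v_1v_2+v_2^2$ is comparable to $|v|^2$, and so $|A_vy|$ is comparable to $|v||y|$. Define
\[
L=\sum_{|v|\le W}(\det A_v)^{-1}.
\]
This has bounded increments, and it is comparable to $\log W$ because primitive vectors have positive density.

For $|v|\le W$, comparison with the integral shows that the sum over $y$ equals $(\det A_v)^{-1}+O(|v|^{-1}W^{-1})$, uniformly in $m$. These errors add up to $O(1)$. For $|v|>W$, we use $|\mathbf m+\xi|^2\ge\frac19|\xi|^2-\frac14m^2$ to obtain
\[
\sum_{|v|>W}\sum_{y\ne0}\Psi(\mathbf m+A_vy)\lesssim\e^{m^2/4W^2}W^{-2}\sum_{y\ne0}\sum_{|v|>W}\e^{-c|v|^2|y|^2/W^2}\lesssim\e^{m^2/4W^2}.
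\]
Hence $|\Q(G)_m-LG_m|\lesssim W^{-1/2}\e^{-m^2/4W^2}$, which is $O(1)$ in $\X$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AST17} R. Adami, E. Serra and P. Tilli, Negative energy ground states for the $L^2$-critical NLSE on metric graphs, \emph{Comm. Math. Phys.} 352 (2017).
\bibitem{AT01} R. Adami and A. Teta, A class of nonlinear Schr\"odinger equations with concentrated nonlinearity, \emph{J. Funct. Anal.} 180 (2001).
\bibitem{Bou93} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, \emph{Geom. Funct. Anal.} 3 (1993).
\bibitem{CDS10} R. Carles, E. Dumas and C. Sparber, Multiphase weakly nonlinear geometric optics for Schr\"odinger equations, \emph{SIAM J. Math. Anal.} 42 (2010).
\bibitem{CW89} T. Cazenave and F. B. Weissler, Some remarks on the nonlinear Schr\"odinger equation in the critical case, \emph{Lecture Notes in Math.} 1394, Springer, 1989.
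\bibitem{Chr05} M. Christ, Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation, arXiv:math/0503366.
\bibitem{CCT03} M. Christ, J. Colliander and T. Tao, Instability of the periodic nonlinear Schr\"odinger equation, arXiv:math/0311227.
\bibitem{CP25} M. P. Coiculescu and S. Palasek, Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data, arXiv preprint, 2025.
\bibitem{Dod16} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=1$, \emph{Amer. J. Math.} 138 (2016).
\bibitem{Dov18} S. Dovetta, Existence of infinitely many stationary solutions of the $L^2$-subcritical and critical NLSE on compact metric graphs, \emph{J. Differential Equations} 264 (2018).
\bibitem{FGH16} E. Faou, P. Germain and Z. Hani, The weakly nonlinear large-box limit of the 2D cubic nonlinear Schr\"odinger equation, \emph{J. Amer. Math. Soc.} 29 (2016).
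\bibitem{HK25} S. Herr and B. Kwak, Global well-posedness of the cubic nonlinear Schr\"odinger equation on $\T^2$, arXiv:2502.17073.
\bibitem{Kat87} T. Kato, On nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987).
\bibitem{Kis14} N. Kishimoto, Remark on the periodic mass critical nonlinear Schr\"odinger equation, \emph{Proc. Amer. Math. Soc.} 142 (2014).
\bibitem{LR25} J. Lee and A. Rout, Well-posedness of the periodic nonlinear Schr\"odinger equation with concentrated nonlinearity, arXiv preprint, 2025.
\bibitem{Pen26} Q. Peng, Sharp non-uniqueness of singular solutions to the one-dimensional periodic cubic nonlinear Schr\"odinger equation, arXiv:2608.07866.
\bibitem{Vis18} M. Vishik, Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Part I, arXiv:1805.09426.
\bibitem{XYZ26} F. Xu, B. Yang and L. Zhang, Sharp Strichartz estimates and global well-posedness for the periodic quintic nonlinear Schr\"odinger equation, arXiv:2612.46708.
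\end{thebibliography}

\end{document}
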